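\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\ICL}{I_{\mathrm{CL}}}

\title[Space-charge limits for three-dimensional flows]
{Space-charge limits for time-dependent three-dimensional Vlasov--Poisson flows in a diode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the three-halves power law of Child and Langmuir bounds the mean current of time-dependent three-dimensional flows in a vacuum diode. There is no symmetry assumption and no restriction on where or when the cathode emits. Between parallel plates at constant voltage, every flow emitted from rest carries at most $64$ times the Child--Langmuir current. If no particle returns to the cathode and the mean cathode field never reverses, the factor is less than $2$, and the voltage may vary in time. A bound $CV^{3/2}$ holds for a cathode of any shape inside a convex anode. For arbitrary emission velocities, the current is bounded by a multiple of the cube of the mean impact speed. We do not obtain the conjectured constant $1$. The proofs use moving planes, Rellich's identity, and the momentum balance of the charge lying beyond a plane.
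\end{abstract}
\maketitle

\section{Introduction}

The electrons in a vacuum diode are described by the Vlasov equation
\begin{equation}\label{eq:vlasov}
\partial_tf+v\cdot\nabla_zf-\nabla\psi\cdot\nabla_vf=0,
\qquad
\rho=\int_{\R^3}f\,dv,
\end{equation}
coupled to
\begin{equation}\label{eq:poisson}
-\Delta\psi=\rho\quad\text{in }\Omega,
\qquad
\psi=V(t)\quad\text{on }\cC,
\qquad
\psi=0\quad\text{on }\cA.
\end{equation}
Here $\Omega$ is the gap, $\cC$ is the cathode, $\cA$ is the anode, and $V$ is the applied voltage. Charge is counted as positive, and the charge-to-mass ratio and the permittivity equal one. Particles enter through the cathode in a way that we do not prescribe, and they are absorbed when they hit either electrode. We treat two geometries.
\begin{enumerate}
\item[(P)] \emph{Parallel plates.} The gap is $\Omega=(-d/2,d/2)\times\T$, where $\T$ is any flat two-torus, of area $A$. Writing $z=(x,y)$, the cathode is $\{x=-d/2\}$ and the anode is $\{x=d/2\}$.
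\item[(C)] \emph{Convex anode.} The gap is a connected set $\Omega=D\setminus D'$. Here $D\subset\R^3$ is a smooth bounded convex domain, $D'\subset D$ is any compact set with smooth boundary, $\cA=\partial D$ and $\cC=\partial D'$. We fix $d>0$ such that $\operatorname{dist}(\cC,\cA)\ge d$ and the principal curvatures of $\cA$ are at most $1/d$.
\end{enumerate}
Let $Q(T)$ be the charge collected by the anode up to time $T$. The \emph{mean current} is
\[
\bar I:=\limsup_{T\to\infty}\frac{Q(T)}T.
\]

Child~\cite{Child} and Langmuir~\cite{Langmuir} found that a steady, uniform flow emitted from rest between parallel plates carries at most the current
\[
\ICL(V)=\frac{4\sqrt2}{9}\,\frac{AV^{3/2}}{d^2}.
\]
Langmuir also observed that steady currents scale like $V^{3/2}$ for electrodes of any shape. Real emission is often neither steady nor uniform. Short pulses and small emitting patches can then give current densities far above the Child--Langmuir value; see~\cite{Review}. Whether the \emph{mean} current still obeys a limit has been studied in two separate settings.

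For time-dependent flows in one space dimension, Griswold, Fisch and Wurtele~\cite{GFW,GFW2} conjectured that $\bar I\le\ICL$, and gave the upper bound $2.45\,\ICL$. Caflisch and Rosin~\cite{CR} showed numerically that, when the voltage varies, the mean current can exceed the time average of the instantaneous steady limit. Griswold and Fisch~\cite{GF} therefore stated the conjecture in terms of the maximal voltage.

For non-uniform emission, Lau, Li and Chernin~\cite{LLC} single out the maximal average current density as an unanswered question. Computations for periodic arrays of emitters~\cite{Sheets,LCHZ} suggest that the one-dimensional law remains an upper bound for steady flows.

We know of no earlier upper bound, with any constant, for flows that are both time-dependent and non-uniform. The following theorems give such bounds. The class of flows is defined in Section~\ref{sec:class}, and emission is called \emph{cold} if particles leave the cathode with zero velocity.

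\begin{theorem}[The three-halves law]\label{thm:cold}
Let the voltage $V>0$ be constant. Every flow with cold emission satisfies
\[
\bar I\le64\,\ICL(V)\quad\text{in geometry \textup{(P)}},
\qquad
\bar I\le C\,V^{3/2}\quad\text{in geometry \textup{(C)}},
\]
where $C$ depends only on $D$ and $d$.
\end{theorem}

\begin{theorem}[Flows without return]\label{thm:two}
In geometry \textup{(P)}, consider a flow with cold emission and a voltage $V(t)\le V$, where $V>0$. Assume that no particle is absorbed by the cathode. Assume also that the cathode field, averaged over $\T$, is never retarding, that is,
\begin{equation}\label{eq:cathodefield}
\frac1A\int_\Omega\Bigl(\frac d2-x\Bigr)\,d\rho_t\le V(t)
\qquad\text{for all }t.
\end{equation}
Then
\[
\bar I\le\frac{27}{10\sqrt2}\,\ICL(V)<2\,\ICL(V).
\]
\end{theorem}

Neither theorem assumes a symmetry, a single stream, or a bound on the distribution function. The constants do not depend on the period lattice in (P), or on the shape of the cathode in (C). In one dimension, the hypotheses of Theorem~\ref{thm:two} follow from the sign condition on the cathode field imposed in~\cite{GFW2}.

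The steady Child--Langmuir flow shows that the factors in both theorems cannot be less than $1$. We do not decide whether $1$ is the best factor for time-dependent three-dimensional flows. What we prove is that no pattern of emission in space and time gains more than a fixed factor.

\begin{remark}
In geometry (P), all results remain true in the presence of a magnetic field parallel to the $x$-axis. The proofs use only the $x$-component of Newton's law and the balance of kinetic energy, and such a field changes neither.
\end{remark}

Theorem~\ref{thm:cold} rests on an estimate that makes no assumption about the emission. Let $Q_0$ be the charge in the gap at time $0$. Let $\mathcal P(T)$ be the sum of three terms: the integral of the impact speed over the charge collected by the anode up to time $T$, and the values of $\iint|v|f$ at times $0$ and $T$.

\begin{theorem}[Arbitrary emission]\label{thm:warm}
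For every flow with $V(t)\ge0$ and every $T>0$,
\begin{align*}
Q(T)&\le Q_0+\Bigl(\frac{128}9\,\frac A{d^2}\,T\,\mathcal P(T)^3\Bigr)^{1/4}
&&\text{in geometry \textup{(P)}},\\
Q(T)&\le C\Bigl(Q_0+\bigl(T\,\mathcal P(T)^3\bigr)^{1/4}\Bigr)
&&\text{in geometry \textup{(C)}},
\end{align*}
where $C$ depends only on $D$ and $d$.
\end{theorem}

In particular, a time-periodic flow between plates whose particles hit the anode with mean speed $u$ satisfies $\bar I\le\frac{128}9Au^3/d^2$, however it is injected.

\subsection*{Relation with the classical diode theory}

The steady theory uses the conservation of the energy of each particle, which expresses its speed in terms of the potential. This is the argument of Child and Langmuir, and of Jaff\'e~\cite{Jaffe} for a nonzero emission speed. Degond and Raviart~\cite{DR} derived the steady law from the Vlasov--Poisson system. In a time-dependent field, particles exchange energy and this relation is lost.

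The time-dependent theory uses a feature of one dimension. As long as trajectories do not cross, the field on a particle is a function of time minus a constant, so the equations can be integrated explicitly~\cite{CR}. There is no such formula in three dimensions. A direct use of the momentum equation also fails, because the averaged Maxwell stress contains the difference of the longitudinal and transverse field energies, which has no sign.

We recover a sign by considering only the charge beyond a plane close to the anode. The method of moving planes~\cite{GNN} shows that all other charges, together with their images, push this part outward. Rellich's identity~\cite{Rellich} shows that its own images pull it outward with a force that is quadratic in its charge. We then use the positivity of the mass--momentum tensor, in the elementary form $j^2\le\rho\,\Pi$. Determinant estimates for this tensor were developed by Serre~\cite{Serre}; here the Cauchy--Schwarz inequality suffices.

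\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:class} introduces the flows and their energy inequality, and Section~\ref{sec:roadmap} describes the plan of the proof. The force estimate is proved in Section~\ref{sec:force} and turned into a current estimate in Section~\ref{sec:current}. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:sharp} compares them with explicit steady flows. The appendix contains the geometry needed for convex anodes.

\section{Solution class and the energy inequality}\label{sec:class}

Let $\cG$ be the Dirichlet Green function of $\Omega$. Let $\psi_0$ be the harmonic function equal to $1$ on $\cC$ and to $0$ on $\cA$. We use the standard bounds
\begin{equation}\label{eq:green}
0\le\cG(z,z')\le C|z-z'|^{-1},
\qquad
|\nabla_z\cG(z,z')|\le C|z-z'|^{-2}.
\end{equation}
They also hold for the Green function of any bounded convex domain in $\R^3$~\cite[Theorem~3.3]{GW}. They serve only to justify convergence, and their constants do not enter our results.

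\paragraph{Solution class.}
Let $V$ be measurable and locally bounded. A \emph{flow} is a $\sigma$-finite measure space of labels $\omega$, with charge measure $m$, together with the following measurable data. Each label has an emission time $s_\omega\ge0$, an absorption time $t_\omega\in(s_\omega,\infty]$, a position $Z_\omega(t)\in\overline\Omega$ and a velocity $U_\omega(t)\in\R^3$. We require the following.
\begin{enumerate}[label=(\roman*)]
\item The functions $Z_\omega$ and $U_\omega$ are locally absolutely continuous on $[0,\infty)$, and constant on $[0,s_\omega]$ and on $[t_\omega,\infty)$.
\item We have $Z_\omega(t)\in\Omega$ for $s_\omega<t<t_\omega$, and $Z_\omega(t_\omega)\in\partial\Omega$ if $t_\omega<\infty$. Either $Z_\omega(0)\in\cC$, or $s_\omega=0$ and $Z_\omega(0)\in\Omega$.
\item Let $\cF_t=\{\omega:Z_\omega(t)\in\Omega\}$ be the set of labels in flight, and let $\rho_t$ be the image of $m|_{\cF_t}$ under $Z_\omega(t)$. For almost every $t\in(s_\omega,t_\omega)$,
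\[
\dot Z_\omega=U_\omega,
\qquad
\dot U_\omega=-\nabla\psi(t,Z_\omega),
\qquad
\nabla\psi(t,z)=V(t)\nabla\psi_0(z)+\int\nabla_z\cG(z,z')\,d\rho_t(z').
\]
\item We have $\iint\cG\,d\rho_0\,d\rho_0<\infty$ and, for every $T$,
\begin{equation}\label{eq:integrable}
\int_{\{s_\omega\le T\}}\Bigl(1+\sup_{t\le T}|U_\omega|^2\Bigr)dm<\infty,
\qquad
\int_0^T\!\!\iint_{\cF_t\times\cF_t}\frac{1+|U_\omega|}{|Z_\omega-Z_{\omega'}|^2}\,dm\,dm\,dt<\infty.
\end{equation}
\end{enumerate}
The image of $m|_{\cF_t}$ under $(Z_\omega,U_\omega)$ is a distributional solution $f$ of \eqref{eq:vlasov}--\eqref{eq:poisson}. By (i), an absorbed particle keeps its impact point and its impact velocity, so
\[
Q(T)=m\{Z_\omega(T)\in\cA\}.
\]
Emission is cold if $U_\omega(0)=0$ whenever $Z_\omega(0)\in\cC$.

Condition (iv) holds if, on bounded time intervals, the emitted charge and the velocities are bounded and $\rho_t(B_r(z))\le Cr^\gamma$ for some $\gamma>2$. This covers bounded densities, fold caustics of cold flows, and the Child--Langmuir flow, for which $\gamma=7/3$. It excludes point charges and infinitely thin sheets. Our estimates apply to every flow in this class, and we do not discuss existence. By \eqref{eq:green} and \eqref{eq:integrable}, all the uses of Fubini's theorem below are justified.

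Define
\[
K(t)=\frac12\int|U_\omega(t)|^2dm,
\qquad
W(t)=\frac12\iint\cG\,d\rho_t\,d\rho_t,
\qquad
H(t)=\int(1-\psi_0)(Z_\omega(t))\,dm.
\]
Note that $K$ includes the kinetic energy already delivered to the electrodes. The function $H$ is continuous, and $Q\le H$.

\begin{lemma}[Energy inequality]\label{lem:energy}
If $V>0$ is constant and the emission is cold, then for almost every $T$,
\begin{equation}\label{eq:energy}
K(T)+W(T)\le VH(T)+K(0)+W(0).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying Newton's law by $U_\omega$ and integrating gives
\[
K(T)-K(0)=V\bigl(H(T)-H(0)\bigr)
-\int_0^T\!\!\iint_{\cF_t\times\cF_t}U_\omega\cdot\nabla_z\cG(Z_\omega,Z_{\omega'})\,dm\,dm\,dt.
\]
Let $\cG_\varepsilon=\eta(|z-z'|/\varepsilon)\,\cG$, where $\eta$ is smooth and nondecreasing, vanishes near $0$, and equals $1$ on $[1,\infty)$. This kernel is symmetric and $C^1$ on $\overline\Omega\times\overline\Omega$. It vanishes when either point is on $\partial\Omega$, and it satisfies \eqref{eq:green} uniformly in $\varepsilon$. By the chain rule, the last integral with $\cG_\varepsilon$ in place of $\cG$ equals
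\[
\Bigl[\frac12\iint\cG_\varepsilon\,d\rho_t\,d\rho_t\Bigr]_{t=0}^{t=T}.
\]
For almost every $T$, the diagonal is null for $\rho_T\otimes\rho_T$ by \eqref{eq:integrable}. Let $\varepsilon\to0$, using dominated convergence in the time integral and monotone convergence at the endpoints. Since $H(0)\ge0$, we obtain \eqref{eq:energy}.
\end{proof}

\section{The current bounds: roadmap}\label{sec:roadmap}

Both geometries are handled by one construction. In Cartesian coordinates $z=(x,y)$, consider
\[
L=\{(x,y):y\in B,\ |x|<g(y)\},
\qquad
S=\{(g(y),y):y\in B\},
\qquad
L_\lambda=L\cap\{x>\lambda\}.
\]
We call $L$ a \emph{lens} if
\begin{equation}\label{eq:lens}
L\subset\Omega,
\qquad
S\subset\cA,
\qquad
\overline\Omega\cap\{x>0\}=L_0\cup S,
\end{equation}
and $L$ is of one of two kinds. In geometry (P), it is the whole gap, so that $B=\T$ and $g=d/2$. In geometry (C), it is bounded and convex, and $g$ is smooth with bounded gradient and maximum $d/2$. Lemma~\ref{lem:lenses} provides such a lens in every direction. We call the sets $L_\lambda$, $0<\lambda<d/2$, \emph{caps}, and we set
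\[
\Gamma:=\int_Bg^2\bigl(1+|\nabla g|^2\bigr)\,dy.
\]
In geometry (P), $\Gamma=Ad^2/4$.

\medskip
\noindent\textbf{Steps of the proof.}
\begin{enumerate}[label=\textbf{\arabic*.}]
\item At each time, the total force on the charge in a cap is directed outward, and it is at least $(2\Gamma)^{-1}\bigl(\int_{L_\lambda}x\,d\rho\bigr)^2$.
\item The momentum that this charge gains is delivered to the anode or remains in the cap. This bounds both the charge in the cap and the momentum flux through its base. Since $j^2\le\rho\,\Pi$, it also bounds the current.
\item For cold emission, the energy inequality bounds the mean impact speed by $\sqrt{2V}$.
\end{enumerate}
Theorem~\ref{thm:two} follows from the mirror image of the first two steps at the cathode.

\section{The outward force on a cap}\label{sec:force}

Fix a lens $L$, and let $G_L$ be its Dirichlet Green function.

\begin{lemma}[Moving planes]\label{lem:planes}
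Let $0<\lambda<d/2$. Let $\theta\ge0$ be superharmonic in $L$ and harmonic in $L_\lambda$, and suppose that it vanishes continuously on $S\cap\{x>\lambda\}$. Then $\partial_x\theta\le0$ in $L_\lambda$.
\end{lemma}

\begin{proof}
Fix $\nu\in(\lambda,d/2)$. If $(x,y)\in L_\nu$, then $-x<2\nu-x<x$, so $(2\nu-x,y)\in L$. The function
\[
\theta(2\nu-x,y)-\theta(x,y)
\]
is superharmonic in $L_\nu$. It vanishes on $L\cap\{x=\nu\}$, and its lower limits on the rest of $\partial L_\nu$ are nonnegative. Hence it is nonnegative in $L_\nu$. Its $x$-derivative at $x=\nu$ is $-2\partial_x\theta$, which is therefore nonnegative.
\end{proof}

\begin{lemma}[Self-force]\label{lem:self}
Let $\mu\ge0$ be a finite measure on $L_0$ with $\iint|z-z'|^{-2}d\mu\,d\mu<\infty$. Then
\begin{equation}\label{eq:self}
-\iint\partial_xG_L(z,z')\,d\mu(z)\,d\mu(z')
\ge\frac1{2\Gamma}\Bigl(\int x\,d\mu\Bigr)^2.
\end{equation}
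\end{lemma}

\begin{proof}
Suppose first that $\mu$ has a smooth density with compact support in $L_0$. Set $w=G_L\mu$ and $w^*(x,y)=w(-x,y)$. Since $L$ is convex or is a slab, $w\in H^2(L)$; see~\cite[Theorem~3.2.1.2]{Grisvard}. Let $n$ be the outer normal of $L$. On $S$, put
\[
\sigma=-\partial_nw,
\qquad
\sigma^*=-\partial_nw^*.
\]
The function $w-w^*$ vanishes on $\partial L_0$ and solves $-\Delta(w-w^*)=\mu$ in $L_0$. Thus $w\ge w^*\ge0$ in $L_0$, and so $\sigma\ge\sigma^*\ge0$.

We have $\nabla w=(\partial_nw)\,n$ on $\partial L$. Integration by parts and the symmetry of $L$ give
\[
-\int\partial_xw\,d\mu
=\int_L\Delta w\,\partial_xw
=\frac12\int_{\partial L}n_x(\partial_nw)^2
=\frac12\int_Sn_x\bigl(\sigma^2-(\sigma^*)^2\bigr)
\ge\frac12\int_Sn_x(\sigma-\sigma^*)^2.
\]
The coordinate $x$ is harmonic and vanishes on the base of $L_0$. Green's identity in $L_0$ and the Cauchy--Schwarz inequality give
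\[
\Bigl(\int x\,d\mu\Bigr)^2
=\Bigl(\int_Sx\,(\sigma-\sigma^*)\Bigr)^2
\le\int_S\frac{x^2}{n_x}\cdot\int_Sn_x(\sigma-\sigma^*)^2.
\]
Since $n_x=(1+|\nabla g|^2)^{-1/2}$, the first factor on the right is $\Gamma$. This proves \eqref{eq:self} for smooth $\mu$.

Next let $\mu$ have compact support in $L_0$. Near this support, $G_L$ is the sum of an even function of $z-z'$, which carries the Newtonian singularity, and a smooth kernel. The first part contributes zero to \eqref{eq:self} by antisymmetry, both for $\mu$ and for its mollifications. The contribution of the second part converges under mollification. So \eqref{eq:self} holds for $\mu$. A general $\mu$ is exhausted by its restrictions to compact sets, and dominated convergence applies by \eqref{eq:green} for $G_L$.
\end{proof}

\begin{proposition}[Force on a cap]\label{prop:force}
Let $\rho\ge0$ be a finite measure on $\Omega$ with $\iint|z-z'|^{-2}d\rho\,d\rho<\infty$. Let $\psi=V\psi_0+\cG\rho$ with $V\ge0$. For $0<\lambda<d/2$,
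\begin{equation}\label{eq:force}
F_\lambda:=-\int_{L_\lambda}\partial_x\psi\,d\rho
\ge\frac1{2\Gamma}\Bigl(\int_{L_\lambda}x\,d\rho\Bigr)^2.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:planes} applies to each of the functions
\[
\psi_0,
\qquad
\cG(\cdot,z')\quad(z'\in\Omega\setminus L_\lambda),
\qquad
\cG(\cdot,z')-G_L(\cdot,z')\quad(z'\in L_\lambda).
\]
The last one is harmonic in $L$, and it is nonnegative because $L\subset\Omega$. Their contributions to $F_\lambda$ are therefore nonnegative. What remains is the left side of \eqref{eq:self} with $\mu=\rho|_{L_\lambda}$.
\end{proof}

\section{From the force bound to a current bound}\label{sec:current}

Fix a flow, a lens and a time $T$. Let $x_\omega$ and $u_\omega$ be the $x$-components of $Z_\omega$ and $U_\omega$. Define finite measures $R$ and $\Pi$ on $\R$ by
\[
\int\varphi\,dR=\int_0^T\!\!\int_{\cF_t}\varphi(x_\omega)\,dm\,dt,
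\qquad
\int\varphi\,d\Pi=\int_0^T\!\!\int_{\cF_t}\varphi(x_\omega)\,u_\omega^2\,dm\,dt.
\]
They are the time integrals of the charge density and of the momentum flux. The net charge that crosses the plane $x=\lambda$ is the bounded function
\[
N(\lambda)=\int\bigl(\1_{\{x_\omega(T)>\lambda\}}-\1_{\{x_\omega(0)>\lambda\}}\bigr)\,dm.
\]

\begin{lemma}[Flux inequality]\label{lem:flux}
Let $p$ be a positive bounded Borel function on a bounded interval. If $\Pi\le p\,d\lambda$ on that interval, then $N^2d\lambda\le p\,dR$ there.
\end{lemma}

\begin{proof}
For a bounded Borel function $\varphi$ supported in the interval, the chain rule for a primitive of $\varphi$ gives
\[
\int\varphi N\,d\lambda=\int_0^T\!\!\int_{\cF_t}\varphi(x_\omega)\,u_\omega\,dm\,dt.
\]
Take $\varphi=N\1_E$, where $E$ is a Borel subset of the interval. By the Cauchy--Schwarz inequality,
\[
\Bigl(\int_EN^2d\lambda\Bigr)^2
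\le\int_E\frac{N^2}p\,d\Pi\cdot\int_Ep\,dR
\le\int_EN^2d\lambda\cdot\int_Ep\,dR.\qedhere
\]
\end{proof}

\begin{proposition}[Current through a lens]\label{prop:current}
Assume $V(t)\ge0$, and set
\[
P=\int_{\{x_\omega(T)>0\}}|u_\omega(T)|\,dm+\int_{\{x_\omega(0)>0\}}|u_\omega(0)|\,dm.
\]
Then
\begin{equation}\label{eq:current}
\Bigl(\int_0^{d/2}\lambda N(\lambda)^2\,d\lambda\Bigr)^2\le\frac89\,\Gamma\,T\,P^3.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\ge0$ be continuous with compact support in $(0,d/2)$, and let $a(x)=\int_{-\infty}^x\varphi$. While $\omega$ is in flight,
\[
\frac d{dt}\bigl(a(x_\omega)u_\omega\bigr)
=\varphi(x_\omega)u_\omega^2-a(x_\omega)\,\partial_x\psi(t,Z_\omega).
\]
At other times the derivative is zero. By \eqref{eq:lens}, a particle in flight with $x_\omega>\lambda>0$ lies in $L_\lambda$. Integrating in $t$ and $\omega$, we obtain
\begin{equation}\label{eq:momentum}
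\int\varphi\,d\Pi+\int\varphi(\lambda)\int_0^TF_\lambda(t)\,dt\,d\lambda
=\Bigl[\int a(x_\omega)u_\omega\,dm\Bigr]_0^T
\le P\int\varphi.
\end{equation}

Let $\nu$ be the measure $\lambda\,dR(\lambda)$ on $(0,d/2)$, and put $M(\lambda)=\nu([\lambda,d/2))$. Proposition~\ref{prop:force} applies at almost every time. With the Cauchy--Schwarz inequality in $t$, it gives
\[
\int_0^TF_\lambda\,dt\ge\frac{M(\lambda)^2}{2\Gamma T}
\]
for every $\lambda$ that is not an atom of $R$. Hence \eqref{eq:momentum} implies
\[
\Pi\le\Bigl(P-\frac{M^2}{2\Gamma T}\Bigr)d\lambda
\qquad\text{on }(0,d/2).
\]
The function in parentheses is nonnegative almost everywhere and nondecreasing, so it is nonnegative everywhere. Apply Lemma~\ref{lem:flux} to this function plus $\varepsilon$, multiply by $\lambda$, integrate, and let $\varepsilon\to0$. With $s$ denoting the total mass of $\nu$, this gives
\[
\int_0^{d/2}\lambda N^2\,d\lambda\le Ps-\frac1{2\Gamma T}\int M^2\,d\nu.
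\]
By symmetry in the three variables,
\[
\int M^2\,d\nu
=\nu^{\otimes3}\{\lambda_1\le\lambda_2,\ \lambda_1\le\lambda_3\}
\ge\frac{s^3}3.
\]
Finally,
\[
\max_{s\ge0}\Bigl(Ps-\frac{s^3}{6\Gamma T}\Bigr)=\frac23P\sqrt{2\Gamma TP},
\]
and squaring gives \eqref{eq:current}.
\end{proof}

\section{Proof of the space-charge limits}\label{sec:proofs}

In geometry (C), fix the lenses $L^1,\dots,L^k$ of Lemma~\ref{lem:lenses}. Write $x^i$, $N_i$ and $P_i$ for the corresponding quantities, and set
\[
n_i(\lambda)=m\{x^i_\omega(T)>\lambda\},\qquad\lambda\ge0.
\]
For $0<\lambda\le d/4$ we have $N_i(\lambda)\ge n_i(d/4)-Q_0$. Proposition~\ref{prop:current} therefore gives
\begin{equation}\label{eq:caps}
n_i(d/4)\le Q_0+C\,(TP_i^3)^{1/4},
\end{equation}
with $C$ depending only on $D$ and $d$.

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
By \eqref{eq:lens}, a particle with $x_\omega>0$ is in flight or has been collected by the anode. Thus $P\le\mathcal P(T)$ for every lens.

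In geometry (P), $N(\lambda)\ge Q(T)-Q_0$ for $0<\lambda<d/2$. So \eqref{eq:current} yields
\[
\frac{d^4}{64}\,\bigl(Q(T)-Q_0\bigr)_+^4\le\frac89\cdot\frac{Ad^2}4\,T\,\mathcal P(T)^3,
\]
which is the claim. In geometry (C), the sets $\{x^i>d/4\}$ cover the anode. Hence $Q(T)\le\sum_in_i(d/4)$, and \eqref{eq:caps} completes the proof.
\end{proof}

In the two remaining proofs we normalize geometry (P). Dividing lengths, times and charges by $d$ reduces to $d=1$, and leaves voltages and currents unchanged. We then measure every integral with respect to $m$ per unit area. Estimate \eqref{eq:current} holds for these normalized quantities with $\Gamma=1/4$, and $\ICL(V)$ becomes $\frac29(2V)^{3/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
Let $J=\limsup H(T)/T$. Since $\bar I\le J$, we may assume $J\in(0,\infty]$. By the continuity of $H$, there is a sequence $T\to\infty$ along which \eqref{eq:energy} holds and $H(T)/T\to J$. Along this sequence $H=H(T)\to\infty$, and
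\begin{equation}\label{eq:KW}
K+W\le(V+o(1))H.
\end{equation}

\emph{Geometry \textup{(P)}.}
For $|\lambda|<1/2$ let $n(\lambda)$ be the charge with $x_\omega(T)>\lambda$. Since $1-\psi_0=x+1/2$, we have $H=\int_{-1/2}^{1/2}n$. Let $\bar w(x)$ be the average of $\cG\rho_T$ over $\T$. It solves $\bar w''=n'$ and vanishes at both ends, so $\bar w'=n-H$. Consequently
\[
\int_{-1/2}^{1/2}(n-H)^2\,d\lambda\le2W=O(H).
\]
Since $|N-n|\le Q_0$ and $n$ is nonincreasing, it follows that
\[
\int_0^{1/2}\lambda N^2\,d\lambda=\Bigl(\frac18+o(1)\Bigr)H^2,
\qquad
n(0)\le2\int_{-1/2}^0n=(1+o(1))H.
\]
By \eqref{eq:KW} and the Cauchy--Schwarz inequality,
\[
P\le\sqrt{2K\,n(0)}+O(1)\le\bigl(\sqrt{2V}+o(1)\bigr)H.
\]
Now \eqref{eq:current} reads
\[
\frac{H^4}{64}\le(1+o(1))\,\frac29\,(2V)^{3/2}\,TH^3.
\]
Thus $J\le64\,\ICL(V)$.

\emph{Geometry \textup{(C)}.}
We first show that $\psi_0\le1/2$ on the upper half $L_0$ of any lens. Let $\psi_0^*(x,y)=\psi_0(-x,y)$. On $\partial L$, one of $\psi_0,\psi_0^*$ vanishes and the other is at most $1$. Hence $\psi_0+\psi_0^*\le1$ in $L$. Also $\psi_0\le\psi_0^*$ on $\partial L_0$, and hence in $L_0$. This proves the bound. It gives $n_i(0)\le2H$, and so
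\begin{equation}\label{eq:Pi}
P_i\le\sqrt{2K\,n_i(0)}+O(1)\le\bigl(2\sqrt V+o(1)\bigr)H.
\end{equation}

The set $O=\bigcup_i\{x^i>d/4\}$ is a neighborhood of $\cA$. Choose a smooth function $\eta:\overline D\to[0,1]$ that vanishes near $\cA$ and equals $1$ outside $O$. Then $\chi=\eta\,(1-\psi_0)$ vanishes on $\partial\Omega$, and
\[
\int\chi\,d\rho_T=\int_\Omega\nabla\chi\cdot\nabla(\cG\rho_T)
\le\|\nabla\chi\|_{L^2}\sqrt{2W}=O(\sqrt H).
\]
Combining this with \eqref{eq:caps} and \eqref{eq:Pi}, we obtain
\[
H\le\sum_in_i(d/4)+\int\chi\,d\rho_T
\le C\bigl(V^{3/2}TH^3\bigr)^{1/4}+O(\sqrt H)
\]
for large $T$ in the sequence. Here $C$ depends only on $D$ and $d$; the cathode enters only through the error term. Dividing by $H$ and passing to the limit gives $J\le C^4V^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In this proof we measure $x$ and $\lambda$ from the cathode, so the gap is $0<x<1$. Put $\cM(\lambda)=R((0,\lambda))$. Hypothesis \eqref{eq:cathodefield} gives
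\begin{equation}\label{eq:budget}
\int_0^1\cM(\lambda)\,d\lambda=\int(1-x)\,dR\le VT,
\qquad
\rho_t\{x<1/2\}\le2V.
\end{equation}

\emph{Step 1: the momentum flux near the cathode.}
Let $0<\lambda<1/2$. Apply Proposition~\ref{prop:force} to the reflected gap, with zero voltage. It shows that the total force exerted by $\cG\rho_t$ on the charge in $\{x<\lambda\}$ points toward the cathode. The applied field is $V(t)\le V$. Therefore, for almost every $t$,
\[
-\int_{\{x<\lambda\}}\partial_x\psi\,d\rho_t\le V\rho_t\{x<\lambda\}.
\]
Set
\[
b(t)=\int_{\cF_t\cap\{x_\omega<1/2\}}|u_\omega|\,dm,
\qquad
\beta=b(T)+b(0)+1.
\]
We repeat the computation in \eqref{eq:momentum} with $a(x)=\int_x^\infty\varphi$, where $\varphi\ge0$ is supported in $(0,1/2)$. Labels on the cathode contribute nothing to the endpoint terms, because the emission is cold and no particle returns. The result is
\begin{equation}\label{eq:inner}
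\Pi\le\bigl(V\cM(\lambda)+\beta\bigr)\,d\lambda
\qquad\text{on }(0,1/2).
\end{equation}

\emph{Step 2: choice of the final time.}
Fix $\varepsilon>0$. We claim that, for all large $T_0$, some $T\in[T_0,(1+\varepsilon)T_0]$ satisfies $b(T)\le\varepsilon T$. Let $Y(T)=\Pi((0,1/2))$, regarded as an absolutely continuous function of $T$. By \eqref{eq:budget} and \eqref{eq:inner},
\[
Y(T)\le V^2T+\frac\beta2,
\qquad
b(T)^2\le2V\,Y'(T)\quad\text{for almost every }T.
\]
Suppose that the claim fails for some $T_0\ge1$. Then both $Y$ and $T_0$ are bounded by a constant multiple of $b$ on that interval. Hence $Y'\ge c\,(Y^2+T_0^2)$ there, with $c>0$ independent of $T_0$. It follows that $\arctan(Y/T_0)$ increases by at least $c\varepsilon T_0^2$, which is impossible for large $T_0$.

\emph{Step 3: conclusion.}
Take $T$ as in Step 2, and let $q=(Q(T_0)-Q_0)_+$. Then $N(\lambda)^2\ge q^2$ on $(0,1)$. For $0<\lambda\le1/2$, Lemma~\ref{lem:flux} and \eqref{eq:inner} give
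\[
q^2\lambda
\le\int_{(0,\lambda)}(V\cM+\beta)\,dR
\le\frac V2\cM(\lambda)^2+\beta\cM(\lambda)
\le\frac V2\Bigl(\cM(\lambda)+\frac\beta V\Bigr)^2.
\]
Since $\cM$ is nondecreasing,
\[
\cM(\lambda)\ge\frac q{\sqrt V}\min\bigl\{\sqrt{2\lambda},\,1\bigr\}-\frac\beta V,
\qquad0<\lambda<1.
\]
The minimum has integral $5/6$ over $(0,1)$. By \eqref{eq:budget},
\[
\frac56\,\frac q{\sqrt V}\le VT+\frac{\varepsilon T+b(0)+1}V.
\]
Divide by $T_0$, let $T_0\to\infty$, and then let $\varepsilon\to0$. We obtain
\[
\bar I\le\frac65V^{3/2}=\frac{27}{10\sqrt2}\,\ICL(V).\qedhere
\]
\end{proof}

\section{Steady flows and sharpness}\label{sec:sharp}

The following steady flows in geometry (P) are those of Jaff\'e~\cite{Jaffe}. Fix an emission speed $u_0\ge0$ and an impact speed $u_1>0$, and let $\tau_1=3d/(u_0+u_1)$. Let every particle move parallel to the $x$-axis, with velocity
\[
u(\tau)=u_0\Bigl(1-\frac\tau{\tau_1}\Bigr)^2+u_1\Bigl(\frac\tau{\tau_1}\Bigr)^2
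\]
at time $\tau\in[0,\tau_1]$ after its emission. It crosses the gap in time $\tau_1$. The field on it is $\dot u$, whose $x$-derivative is $\ddot u/u$. Poisson's equation therefore holds exactly when the current density equals the constant $\ddot u$. This gives
\[
\bar I=\frac29\,\frac A{d^2}\,(u_0+u_1)^3,
\qquad
V=\frac{u_1^2-u_0^2}2.
\]

For $u_0=0$ we obtain the Child--Langmuir flow. It satisfies the hypotheses of Theorems~\ref{thm:cold} and~\ref{thm:two}, and $\bar I=\ICL(V)$. The best factors in these theorems thus lie in $[1,64]$ and $[1,1.91]$, respectively.

For $u_0=u_1$ we have $V=0$ and $\bar I=\frac{16}9Au_1^3/d^2$. Hence the constant $128/9$ in Theorem~\ref{thm:warm} is within a factor $8$ of the best one.

If $u_0\to\infty$ with $u_1$ fixed, the voltage becomes negative and the current tends to infinity at a fixed impact speed. So the hypothesis $V\ge0$ cannot be removed from Theorem~\ref{thm:warm}.

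\appendix
\section{Lenses under a convex anode}

\begin{lemma}\label{lem:lenses}
In geometry \textup{(C)}, let $e$ be a unit vector, and choose coordinates with
\[
x=z\cdot e-\max_{z'\in\overline D}z'\cdot e+\frac d2.
\]
Then $D\cap\{x>0\}$ is the upper half of a convex lens with $|\nabla g|\le\sqrt3$. There are finitely many such lenses, depending only on $D$ and $d$, for which the sets $\{x^i>d/4\}$ cover $\cA$.
\end{lemma}

\begin{proof}
Let $\zeta\in\cA$ have $x(\zeta)\ge0$, and let $n$ be the outer normal at $\zeta$. The principal curvatures are at most $1/d$. By Blaschke's rolling theorem~\cite[Section~3.2]{Schneider}, the open ball of radius $d$ centered at $\zeta-dn$ is contained in $D$. Since $x\le d/2$ on $D$,
\[
x(\zeta)-d\,n\cdot e+d\le\frac d2,
\qquad\text{and so}\qquad
n\cdot e\ge\frac12.
\]
Thus $\cA\cap\{x>0\}$ is the graph of a smooth concave function $g$ over the section $B=D\cap\{x=0\}$, with $|\nabla g|\le\sqrt3$. Moreover $D\cap\{x>0\}=L_0$, and $L$ is convex.

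For $\zeta=(g(y),y)$, the chord of the ball from $\zeta$ in the direction $-e$ has length $2d\,n\cdot e\ge d\ge2g(y)$. Hence $L\subset D$. Every point of $L$ is at distance less than $d$ from $\cA$, so $L$ does not meet $D'$. This proves \eqref{eq:lens}.

Finally, each $\zeta\in\cA$ has $x(\zeta)=d/2$ when $e$ is the outer normal at $\zeta$. The last assertion follows from the compactness of $\cA$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} R.~E. Caflisch and M.~S. Rosin, \emph{Beyond the Child--Langmuir limit}, Phys. Rev. E \textbf{85} (2012), 056408.

\bibitem{Sheets} D.~Chernin, D.~Li and Y.~Y. Lau, \emph{Limiting current on periodic electron sheets in a planar diode}, arXiv:2311.07508.

\bibitem{Child} C.~D. Child, \emph{Discharge from hot CaO}, Phys. Rev. (Ser. I) \textbf{32} (1911), 492--511.

\bibitem{DR} P.~Degond and P.-A. Raviart, \emph{An asymptotic analysis of the one-dimensional Vlasov--Poisson system: the Child--Langmuir law}, Asymptotic Anal. \textbf{4} (1991), 187--214.

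\bibitem{GNN} B.~Gidas, W.-M. Ni and L.~Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{Grisvard} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{GF} M.~E. Griswold and N.~J. Fisch, \emph{Maximum time-dependent space-charge limited diode currents}, Phys. Plasmas \textbf{23} (2016), 014502.

\bibitem{GFW} M.~E. Griswold, N.~J. Fisch and J.~S. Wurtele, \emph{An upper bound to time-averaged space-charge limited diode currents}, Phys. Plasmas \textbf{17} (2010), 114503.

\bibitem{GFW2} M.~E. Griswold, N.~J. Fisch and J.~S. Wurtele, \emph{Amended conjecture on an upper bound to time-dependent space-charge limited current}, Phys. Plasmas \textbf{19} (2012), 024502.

\bibitem{GW} M.~Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. \textbf{37} (1982), 303--342.

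\bibitem{Jaffe} G.~Jaff\'e, \emph{On the currents carried by electrons of uniform initial velocity}, Phys. Rev. \textbf{65} (1944), 91--98.

\bibitem{Langmuir} I.~Langmuir, \emph{The effect of space charge and residual gases on thermionic currents in high vacuum}, Phys. Rev. \textbf{2} (1913), 450--486.

\bibitem{LCHZ} Y.~Y. Lau, D.~P. Chernin, Y.~Heri and P.~Zhang, \emph{Solution to an unsolved problem in diodes: Limiting current for small emission area and low emission energy}, arXiv:2607.24590.

\bibitem{LLC} Y.~Y. Lau, D.~Li and D.~P. Chernin, \emph{On the Child--Langmuir law in one, two, and three dimensions}, arXiv:2307.14552.

\bibitem{Rellich} F.~Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

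\bibitem{Serre} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{35} (2018), 1209--1234.

\bibitem{Review} P.~Zhang, \'A.~Valfells, L.~K. Ang, J.~W. Luginsland and Y.~Y. Lau, \emph{100 years of the physics of diodes}, Appl. Phys. Rev. \textbf{4} (2017), 011304.

\end{thebibliography}

\end{document}
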